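\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof.}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cU{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{Dirac-type conditions in sparse random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber and Kwan conjectured that the minimum $d$-degree threshold for perfect matchings in $k$-uniform hypergraphs remains valid for subgraphs of the random hypergraph $H^k(n,p)$, whatever the value of $p$. They proved this for $d>k/2$. We prove it for every $d\geq 2$, and in the remaining case $d=1$ we prove it for $p\geq n^{5/3-k}(\log n)^2$.
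\end{abstract}

\section{Introduction}

A \textit{$k$-graph} on $[n]$ is a collection of $k$-element subsets of $[n]$, called edges. A \textit{matching} is a set of disjoint edges, and it is \textit{perfect} if it covers every vertex. For $1\leq d<k$, the \textit{degree} of a $d$-set is the number of edges containing it, and $\delta_d(G)$ is the smallest such degree in $G$. When $k$ divides $n$, let $m_d(k,n)$ be the least integer such that every $k$-graph $G$ on $[n]$ with $\delta_d(G)\geq m_d(k,n)$ has a perfect matching, and put
\[\mu_d(k)=\limsup_{n\to\infty}\ m_d(k,n)\Big/\binom{n-d}{k-d}.\]
The limit is known to exist \cite{FK}. We shall not need its value.

Let $H^k(n,p)$ be the random $k$-graph in which each $k$-set is an edge independently with probability $p$. Johansson, Kahn and Vu \cite{JKV} showed that the threshold for it to have a perfect matching is $n^{1-k}\log n$. One expects much more, namely that perfect matchings survive even when an adversary, who has seen the hypergraph, deletes edges subject only to a minimum degree condition. Results of this kind were obtained by Sudakov and Vu \cite{SV} for graphs and by Ferber and Hirschfeld \cite{FH} for $d=k-1$. The general statement was put forward by Ferber and Kwan \cite{FK}.

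\begin{conjecture}\label{conj}
Fix $1\leq d<k$ and $\gamma>0$, let $n$ be a multiple of $k$ and let $0<p=p(n)<1$. Then, with high probability, every $G\subset H^k(n,p)$ satisfying
\begin{equation}\label{dirac}
\delta_d(G)\geq(\mu_d(k)+\gamma)\,p\binom{n-d}{k-d}
\end{equation}
has a perfect matching.
\end{conjecture}

Ferber and Kwan proved this for $p\geq\max\{n^{-k/2+\gamma},Cn^{2-k}\}$, where $C$ is a constant, and that is the best general bound we know of. Condition (\ref{dirac}) cannot be met unless every $d$-set lies in an edge, so their result settles the conjecture when $d>k/2$. If the adversary must choose a dense $k$-graph \textit{before} the random edges are revealed, then the problem is well understood \cite{KKKOP,PSSS}, but those results say nothing about a subgraph that is chosen afterwards.

The constant $\mu_d(k)$ cannot be lowered when $pn^{k-d}/\log n\to\infty$, as one sees by intersecting $H^k(n,p)$ with an extremal $k$-graph. What is at issue is therefore the range of $p$, and our main result is as follows.

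\begin{theorem}\label{main}
Let $k\geq 3$. Conjecture \ref{conj} holds whenever $p\geq n^{5/3-k}(\log n)^2$. In particular, if $d\geq 2$ then it holds for all $p$.
\end{theorem}

The second statement follows from the first because for smaller $p$ there are, with high probability, only $o(n^2)$ edges, so some $d$-set lies in none of them. For $d=1$ the theorem extends the range in \cite{FK} for every $k\geq 3$, but it does not give the whole conjecture.

The exponent $-k/2$ marks a real limit of the earlier method. That method uses \textit{absorbers}: an absorber for a $k$-set $Z$ is a pair of matchings, one of which covers exactly the vertices of the other together with $Z$. After common edges have been discarded, the matchings have $t$ and $t+1$ edges for some $t$, and the expected number of such pairs in $H^k(n,p)$ is $O(n^{kt}p^{2t+1})$. So once $p\leq n^{-k/2}$, a typical $Z$ has no absorber of bounded size. For $k\geq 4$, Theorem \ref{main} goes well below this density.

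Conlon and Gowers \cite{CG} overcame a barrier of the same kind in their work on Freiman homomorphisms, and we follow their plan. They replace an arbitrary function on a sparse random set by a dense model. This is possible because the relevant test functions can be built from restrictions to much sparser subsets, and there are few enough of those for a union bound (see also \cite{CG10}). The model gives the desired conclusion only almost everywhere, and a separate expansion argument deals with the exceptional points.

Our proof has the corresponding three parts. We first attach to each $G$ without a perfect matching a dense model that is determined by a small subset of $G$. We then use the union bound to show that the model inherits (\ref{dirac}) almost everywhere, and deduce that it has many matchings once a few exceptional vertices are removed. Finally, we cover those vertices by expansion. The first part cannot be done as in \cite{CG}, since the configurations there have four elements and ours have $n/k$. In place of the Hahn--Banach theorem we use greedy procedures from the theory of containers \cite{BMS,CS,ST}.

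The transference principle that results has nothing to do with matchings in particular. Given a family $\cF$ of subsets of a finite set $X$ and a set $C\subset X$, write $\cF[C]$ for the family of members of $\cF$ that lie in $C$. A \textit{cover} of $\cF$ is a family $\cU$ of non-empty sets such that each member of $\cF$ contains a member of $\cU$. The \textit{$\kappa$-weight} of $\cU$ is $w_\kappa(\cU)=\sum_{U\in\cU}\kappa^{|U|}$.

\begin{theorem}\label{transfer}
For every $\eta>0$ there is a constant $K_0$ with the following property. Let $m\geq K_0$, let $X$ be a set with $|X|\geq m^2$, let $\kappa=m/|X|$, and let $\cF$ be a family of subsets of $X$ with sizes between $\sqrt m$ and $m$. Then one can assign a set $C(S)\subset X$ to each $S\subset X$ in such a way that every $G\subset X$ containing no member of $\cF$ has a subset $S$ satisfying
\begin{enumerate}
\item $|S|\leq K_0m^{5/3}(\log m)^{4/3}$;
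\item $G\subset S\cup C(S)$;
\item $\cF[C(S)]$ has a cover of $\kappa$-weight at most $\eta m$.
\end{enumerate}
\end{theorem}

The closest earlier result is a container theorem of Campos and Samotaj \cite[Theorem A]{CS}, which for sets of this size gives the same conclusion with $|S|=O(m^3)$. We obtain the smaller exponent by combining that theorem with a second one from the same paper and with the fragmentation argument of Park and Pham \cite{PP}. It matters that the exponent is less than $2$, because when $d=2$ the random hypergraph may have only about $n^2\log n$ edges.

\section{Three lemmas about families of sets}

The three lemmas in this section are essentially known. We give proofs because we need them in slightly altered forms. Throughout, $X$ is a finite set, and for $Y\subset X$ we write $Y_\theta$ for a random subset of $Y$ that contains each element independently with probability $\theta$.

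Given a family $\cF$ and a positive integer $j$, call $T$ a \textit{completion} of $W$ if $|T|\leq j$ and $T\cup W$ contains a member of $\cF$. The first lemma is what the argument of Park and Pham \cite{PP} gives if it is stopped early. The point of stopping is that the probability of failure is then exponentially small in $j$.

\begin{lemma}\label{fragments}
Let $m\geq 2$, let $\cF$ be a family of subsets of $Y$ of size at most $m$, and suppose that $\theta=256\kappa\log_2m\leq 1$. Then, with probability at least $1-8^{-j}$, the members of $\cF$ that contain no completion of $Y_\theta$ have a cover of $\kappa$-weight at most $1$.
\end{lemma}

\begin{proof}
Let $\cH$ be a family of subsets of $Y$ of size at most $\ell$, let $\rho=256\kappa$ and let $W=Y_\rho$. For $M\in\cH$, let $T(M)$ be a smallest set of the form $M'\setminus W$ with $M'\in\cH$ and $M'\subset M\cup W$. Thus $T(M)\subset M$. Let $\cU$ consist of the sets $T(M)$ of size greater than $\ell/2$, and let $\cH'$ consist of the others.

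For every $Z\subset Y$ that contains a member of $\cH$, fix one such member $M_Z$. If $T=T(M)$ and $Z=W\cup T$, then $M_Z\subset M\cup W$ and $M_Z\setminus W\subset T$, so minimality gives $T\subset M_Z$. The pair $(Z,T)$ determines $W$, and $\P[Y_\rho=W]\leq\rho^{-|T|}\P[Y_\rho=Z]$. Therefore
\[\E\,w_\kappa(\cU)\leq\sum_Z\P[Y_\rho=Z]\sum_{T\subset M_Z,\ |T|>\ell/2}(\kappa/\rho)^{|T|}\leq 2^\ell\,256^{-\ell/2}=8^{-\ell}.\]

Start with $\cH=\cF$ and $\ell=\lfloor m\rfloor$. As long as $\ell>j$, carry out this step with a fresh $W$ and replace $(\cH,\ell)$ by $(\cH',\lfloor\ell/2\rfloor)$. There are at most $\log_2m$ steps, so we may assume that all the sets $W$ lie inside $Y_\theta$. Each set in the final family is then a completion of $Y_\theta$, and each member of $\cF$ contains either one of these or a set from one of the families $\cU$. The expected total weight of those families is at most $\sum_{\ell>j}8^{-\ell}<8^{-j}$, so the result follows from Markov's inequality.
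\end{proof}

The other two lemmas concern ways of exploring an unknown set $G\subset X$. By a \textit{procedure} we mean a deterministic algorithm that has access to $G$ only through questions of the form ``Is $L\subset G$?''. Its \textit{sample} is the union $S$ of the sets $L$ for which the answer was yes. Since $S\subset G$, every answer would be the same if $G$ were replaced by $S$. Hence \textit{the output of a procedure is determined by its sample}.

The next lemma is a version of \cite[Theorem B]{CS}. A family is \textit{increasing} if it is closed under taking supersets.

\begin{lemma}\label{hardcore}
Let $\cP$ be an increasing family of subsets of $X$, let $Y\subset X$, let $0<\theta\leq 1/2$ and let $0<j\leq\theta|X|$. There is a procedure whose sample $S$ has size at most $4(\theta|X|)^2/j+1$ and which either ends with $S\in\cP$ or outputs a set $C\subset Y$ such that $G\cap Y\subset S\cup C$ and $\P[C_\theta\notin\cP]\geq e^{-j}$.
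\end{lemma}

\begin{proof}
Let $\delta=j/(2\theta|X|)$ and write $\pi(S,C)=\P[S\cup C_\theta\notin\cP]$. Begin with $S=\emptyset$ and $C=Y$, and stop as soon as $S\in\cP$. Otherwise, look for $x\in C$ such that
\[\pi(S\cup\{x\},C\setminus\{x\})\leq(1-\delta)\pi(S,C).\]
If there is no such $x$, stop and output $C$. If there is one, remove it from $C$, ask whether it lies in $G$, add it to $S$ if it does, and repeat. At all times $G\cap Y\subset S\cup C$.

The quantity $\pi(S,C)(1-\theta)^{-|C|}$ is initially at most $e^{2\theta|X|}$, and it is at least $1$ whenever $S\notin\cP$. It does not increase after a negative answer, since $\pi(S,C)\geq(1-\theta)\pi(S,C\setminus\{x\})$, and it is multiplied by at most $1-\delta$ after a positive one. Hence $|S|-1\leq 2\theta|X|/\delta$, which is the bound claimed.

Suppose that the procedure outputs $C$, and let $W$ be $C_\theta$ conditioned on the event $S\cup C_\theta\notin\cP$. The stopping rule says that $\P[x\in W]>(1-\delta)\theta$ for every $x\in C$. Reveal $W$ one element at a time, and let $\theta_x$ be the conditional probability that $x\in W$ given the earlier outcomes. Then $\theta_x\leq\theta$, because $\cP$ is increasing. The chain rule for relative entropy gives
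\[\log\frac1{\pi(S,C)}=\sum_{x\in C}\E\,\phi(\theta_x),\qquad\mbox{where}\quad\phi(t)=t\log\frac t\theta+(1-t)\log\frac{1-t}{1-\theta}.\]
The function $\phi$ is convex, with $\phi(\theta)=0$ and $\phi(0)\leq 2\theta$, so $\phi(t)\leq 2(\theta-t)$ on $[0,\theta]$. The sum is therefore at most $2\delta\theta|X|=j$, and $\P[C_\theta\notin\cP]\geq\pi(S,C)\geq e^{-j}$.
\end{proof}

The last lemma is \cite[Theorem A]{CS}, apart from the constants, and the proof is also theirs.

\begin{lemma}\label{covers}
Let $j\geq 2$, let $0<\rho\leq 1/(4j)$, and let $\cT$ be a family of $j$-element subsets of $Y$. There is a procedure which, if $G$ contains no member of $\cT$, has a sample of size at most $16j^2\rho|Y|$ and outputs a set $C$ with $G\cap Y\subset C\subset Y$ such that $\cT[C]$ has a cover of $\rho$-weight at most $\rho|Y|$ by sets of size at least $2$.
\end{lemma}

\begin{proof}
We maintain an antichain $\cA$ that covers $\cT$ and has no member contained in $G$, starting with $\cA=\cT$. For non-empty $L$ and $|L|<s\leq j$, put
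\[\lambda_s(L)=\rho^{s-|L|}\,\bigl|\{E\in\cA:|E|=s,\ L\subset E\}\bigr|.\]
For $s\geq 2$, the members of $\cA$ of size $s$ have total $\rho$-weight
\begin{equation}\label{level}
\frac\rho s\sum_{y\in Y}\lambda_s(\{y\}).
\end{equation}
If every $\lambda_s(L)$ is less than $1/(4j)$, we stop and output $C=\{y\in Y:\{y\}\notin\cA\}$. By (\ref{level}), the members of $\cA$ of size at least $2$ then form the required cover.

Otherwise, take the least $s$ for which $\lambda_s(L)\geq 1/(4j)$ for some $L$, choose a maximal such $L$, and ask whether $L\subset G$. If the answer is yes, let $\cN=\{E\setminus L:E\in\cA,\ |E|=s,\ L\subset E\}$, and if it is no, let $\cN=\{L\}$. Add the sets in $\cN$ to $\cA$ and delete their proper supersets. The new sets have a common size $s'<s$, none of them is contained in $G$, and each is a proper subset of an old member. So the stated properties of $\cA$ are preserved.

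We claim that $\lambda_t(L')\leq 1/(2j)$ at all times, for all $t<j$ and all $L'$. Only $\lambda_{s'}$ can increase in a step, and by the choice of $s$ its values beforehand are less than $1/(4j)$. After a positive answer, $\lambda_{s'}(L')$ is unchanged if $L'$ meets $L$, and otherwise grows by $\lambda_s(L\cup L')$, which is less than $1/(4j)$ by the choice of $L$. After a negative answer it grows by at most $\rho$. This proves the claim.

Let $\Phi$ be the $\rho$-weight of the members of $\cA$ of size less than $j$. By the claim, those that are deleted on account of a given $N\in\cN$ have weight at most $\rho^{|N|}/2$. Thus $\Phi$ increases by at least $w_\rho(\cN)/2$ in each step. In particular, the procedure terminates, and $\Phi$ increases by at least $1/(8j)$ with each positive answer. But $\Phi\leq 2\rho|Y|$, by the claim and (\ref{level}). So there are at most $16j\rho|Y|$ positive answers, each of which adds fewer than $j$ elements to the sample.
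\end{proof}

\section{A transference principle for large forbidden sets}

We can now prove Theorem \ref{transfer}. Lemma \ref{covers} is expensive when the forbidden sets are large, so we shall first shrink them to size $j$ by treating a sample from $G$ as already present. By Lemma \ref{fragments}, a truly random set shrinks them except with very small probability, and Lemma \ref{hardcore} lets us pass from a random set to a subset of $G$.

We may assume that $\eta<1$ and that $m$ is large in terms of $\eta$, and it is enough to find a cover of weight at most $2\eta m$. In this section, weight means $\kappa$-weight. Put
\[j=\lceil m^{1/3}(\log m)^{2/3}\rceil\qquad\mbox{and}\qquad\theta=256\kappa\log_2m.\]
Since $\kappa\leq 1/m$, we have $\theta\leq 1/2$ and $\kappa/\eta\leq 1/(4j)$. Also $j\leq\sqrt m\leq\theta|X|$.

\begin{definition}
A set $W\subset X$ \emph{resolves} a set $C\subset X$ if the members of $\cF[C]$ that contain no completion of $W$ have a cover of weight at most $\eta m$.
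\end{definition}

For fixed $C$, the sets that resolve $C$ form an increasing family.

\begin{lemma}\label{resolve}
There is a procedure whose sample $S_1$ has size $O_\eta(m^2(\log m)^2/j)$ and which outputs a set $C$ such that $G\subset S_1\cup C$ and $S_1$ resolves $C$.
\end{lemma}

\begin{proof}
Begin with $C=X$. Run the procedure of Lemma \ref{hardcore} with $Y=C$ and with $\cP$ the family of sets that resolve $C$. If its sample resolves $C$, then we stop. If it outputs a set $C'$, then we replace $C$ by $C'$ and repeat. Let $S_1$ be the union of all the samples. At every stage, each element of $G$ lies in $C$ or in one of the samples so far, and when we stop $S_1$ resolves $C$.

To bound the number of repetitions, we show that $|C\setminus C'|>\eta|X|/2$ whenever an output $C'$ is produced. Suppose not. By Lemma \ref{fragments}, with probability at least $1-8^{-j}$ the members of $\cF[C']$ that contain no completion of $C'_\theta$ have a cover of weight at most $1$. The remaining members of $\cF[C]$ are covered by the singletons from $C\setminus C'$, whose weight is at most $\eta m/2$. Hence $C'_\theta$ fails to resolve $C$ with probability at most $8^{-j}$. But Lemma \ref{hardcore} says that this probability is at least $e^{-j}$, a contradiction.

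There are therefore at most $2/\eta+1$ runs, each with a sample of size at most $4(\theta|X|)^2/j+1$.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{transfer}.}\hspace{1mm}
Suppose that $G$ contains no member of $\cF$, and let $S_1$ and $C$ be given by Lemma \ref{resolve}. Let $\cT$ be the family of $j$-element subsets of $C$ that are completions of $S_1$. Since $S_1\subset G$, no member of $\cT$ is contained in $G$. So we can run the procedure of Lemma \ref{covers} with $Y=C$ and $\rho=\kappa/\eta$, obtaining a sample $S_2$ of size at most $16j^2m/\eta$ and an output $C^*$.

The two stages together form a single procedure with sample $S=S_1\cup S_2$, so $C^*$ is a function of $S$. We call it $C(S)$, and we set $C(S)=\emptyset$ for those $S$ that never arise. By the choice of $j$ we have $|S|=O_\eta(m^{5/3}(\log m)^{4/3})$, and by construction $G\subset S\cup C^*$.

It remains to cover $\cF[C^*]$. The members that contain no completion of $S_1$ have a cover of weight at most $\eta m$, because $S_1$ resolves $C$. If $M\in\cF[C^*]$ does contain a completion, then we can enlarge that completion to a subset of $M$ of size exactly $j$, and this subset belongs to $\cT[C^*]$. So all such $M$ are covered by the cover $\cU$ from Lemma \ref{covers}. Its sets have size at least $2$, and hence
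\[w_\kappa(\cU)\leq\eta^2w_\rho(\cU)\leq\eta^2\rho|X|=\eta m.\]
The union of the two covers has weight at most $2\eta m$.\hfill$\Box$

\section{The dense model satisfies the degree condition almost everywhere}

For the rest of the paper we fix $k\geq 3$, $1\leq d<k$ and $0<\gamma\leq 1$, and write $\mu$ for $\mu_d(k)$. We assume that $n$ is a large multiple of $k$ and that $p\geq n^{5/3-k}(\log n)^2$. We let $X$ be the set of all $k$-subsets of $[n]$, so that $H=X_p$ is the random hypergraph, and we put
\[N=p\binom nk\qquad\mbox{and}\qquad D=p\binom{n-1}{k-1}.\]
We shall use Chernoff's inequality in the following form: a sum of independent $[0,1]$-valued random variables whose mean is at most $M$ exceeds its mean by $\epsilon M$ with probability at most $\exp(-\epsilon^2M/3)$, for $0<\epsilon\leq 1$.

Call a $d$-set \textit{poor} in a $k$-graph $C$ if its degree in $C$ is less than $(\mu+\gamma/2)\binom{n-d}{k-d}$. The next lemma is the union bound over sparse subsets that we take from \cite{CG}. The extra set $R$ will later be a small expanding subgraph of $G$.

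\begin{lemma}\label{inherit}
Fix $\eta\in(0,1)$ and let $f=o(N)$. For each pair $R,S\subset X$ with $|R|+|S|\leq f$, let $C(R,S)$ be a $k$-graph that does not depend on $H$. Then with high probability the following holds. If $G\subset H$ satisfies (\ref{dirac}) and $R\cup S\subset G\subset S\cup C(R,S)$ for one of these pairs, then $C(R,S)$ has at most $\eta\binom nd$ poor $d$-sets.
\end{lemma}

\begin{proof}
Fix $(R,S)$, let $C=C(R,S)$, let $\cB$ be the family of its poor $d$-sets, and write $|\cB|=\beta\binom nd$. For $e\in C$, let $\xi(e)$ be the proportion of the $d$-subsets of $e$ that lie in $\cB$, and for $e\notin C$ let $\xi(e)=0$. Since $\binom nd\binom{n-d}{k-d}=\binom kd\binom nk$, we have $p\sum_e\xi(e)\leq(\mu+\gamma/2)\beta N$. Let $\epsilon=\gamma\eta/4$. The probability that $R\cup S\subset H$ and
\begin{equation}\label{excess}
\sum_{e\in H\setminus(R\cup S)}\xi(e)>(\mu+\gamma/2)\beta N+\epsilon N
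\end{equation}
is at most $p^{|R\cup S|}\exp(-\epsilon^2N/3)$, the two events being independent. The sum of $p^{|R\cup S|}$ over all pairs is at most
\[\sum_{s\leq f}\binom{|X|}s(3p)^s\leq 1+\sum_{1\leq s\leq f}(3eN/s)^s=e^{o(N)}.\]
So with high probability (\ref{excess}) fails for every pair with $R\cup S\subset H$.

Now let $G$ be as in the statement. All but at most $f$ of its edges lie in $C$, so summing (\ref{dirac}) over $\cB$ gives $\sum_{e\in G}\xi(e)\geq(\mu+\gamma)\beta N-f$. Hence $\gamma\beta N/2\leq\epsilon N+2f$, which implies that $\beta\leq\eta$.
\end{proof}

\section{The dense model has matchings that avoid any light family}

Our aim in this section is to show that a $k$-graph with few poor sets has perfect matchings that escape any given cover of small weight, provided that some exceptional vertices are deleted first. We split the vertices at random into blocks of bounded size and match each block separately. Random blocks have been used in this way before, for example in \cite{FK,KMP}.

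We need the local lemma for random bijections, in the form given by Lu and Sz\'ekely \cite{LS} following Erd\H os and Spencer \cite{ES}. Two partial bijections \textit{overlap} if their domains meet or their ranges meet.

\begin{lemma}\label{lll}
Let $\sigma$ be a uniformly random bijection between two finite sets and let $\cE$ be a family of partial bijections between them. Suppose that there are numbers $x_E\in[0,1)$ such that, for each $E\in\cE$,
\[\P[E\subset\sigma]\leq x_E\prod_{E'\in\cE\ \mathrm{overlapping}\ E}(1-x_{E'}).\]
Then with positive probability $\sigma$ extends no member of $\cE$.
\end{lemma}

Let $q$ be a multiple of $k$ that is sufficiently large in terms of $k$, $d$ and $\gamma$. In particular, we require that $m_d(k,q)\leq(\mu+\gamma/4)\binom{q-d}{k-d}$. Put
\begin{equation}\label{constants}
K=2e^{k+1}(2q)^{k-1},\qquad\eta=\min\Bigl\{q^{-d-6},\frac1{8kq^3K}\Bigr\},\qquad m=Kn,\qquad\kappa=\frac m{|X|}.
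\end{equation}
Note that $\kappa\geq Kn^{1-k}$. A $q$-set of vertices is \textit{bad} for $C$ if it cannot be partitioned into edges of $C$.

\begin{lemma}\label{blocks}
If $C$ has at most $\eta\binom nd$ poor $d$-sets, then at most $q^{-5}\binom nq$ of the $q$-sets are bad.
\end{lemma}

\begin{proof}
Choose $v_1,\dots,v_q\in[n]$ independently and uniformly. They are distinct with probability $1-o(1)$. Fix $d$ of the indices and condition on the corresponding vertices forming a $d$-set $B$ that is not poor. Consider the proportion of the $(k-d)$-sets of remaining indices whose vertices form an edge of $C$ together with $B$. Its mean is at least $\mu+\gamma/2-o(1)$, and changing one vertex alters it by at most $k/(q-d)$. By the bounded differences inequality, it is less than $\mu+\gamma/4$ with probability at most $\exp(-\gamma^2(q-d)/20k^2)$.

If every $d$-subset of a $q$-set has degree at least $(\mu+\gamma/4)\binom{q-d}{k-d}$ within that $q$-set, then the $q$-set is not bad. So the proportion of bad sets is at most
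\[q^d\bigl(\eta+\exp(-\gamma^2(q-d)/20k^2)\bigr)+o(1),\]
which is less than $q^{-5}$ when $q$ is large.
\end{proof}

\begin{lemma}\label{dense}
Let $C$ be a $k$-graph with at most $\eta\binom nd$ poor $d$-sets, and let $\cU$ be a family of non-empty subsets of $X$ with $w_\kappa(\cU)\leq\eta m$. Then there is a set $A$ of at most $n/q^2$ vertices with the following property. If $V\subset[n]\setminus A$, $|V|\geq n-2kn/q^2$ and $q$ divides $|V|$, then some matching in $C$ has vertex set $V$ and contains no member of $\cU$.
\end{lemma}

\begin{proof}
For each vertex $v$, let $\omega(v)$ be the sum of $(\kappa/2)^{|U|}$ over those $U\in\cU$ that have an edge containing $v$. Then
\[\sum_v\omega(v)\leq\sum_{U\in\cU}k|U|2^{-|U|}\kappa^{|U|}\leq k\eta m/2.\]
Let $A$ consist of the vertices with $\omega(v)>1/(8q)$, together with those that lie in more than $q^{-2}\binom{n-1}{q-1}$ bad sets. There are at most $4kq\eta m\leq n/(2q^2)$ of the first kind and, by Lemma \ref{blocks}, at most $n/q^3$ of the second. So $|A|\leq n/q^2$.

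Given $V$, take a set of $|V|$ positions, divided into blocks of size $q$, and let $\sigma$ be a uniformly random bijection from $V$ to the positions. Let $\cE$ consist of the following partial bijections:
\begin{itemize}
\item those that map a bad subset of $V$ onto a block;
\item those whose domain is the vertex set of a matching $U\in\cU$ lying inside $V$, and which map each edge of $U$ into a block.
\end{itemize}
Suppose that $\sigma$ extends no member of $\cE$. Then the preimage of each block can be partitioned into edges of $C$, and the union of these partitions is a matching of the kind we want.

Set $x_E=e^{|E|/q}\,\P[E\subset\sigma]$, where $|E|$ is the size of the domain of $E$. Define the \textit{load} of a vertex or a position to be the sum of $x_E$ over all $E\in\cE$ that involve it. We claim that every load is at most $1/(4q)$.

For a vertex $v\in V$, the maps of the first kind contribute $e$ times the probability that the block of $v$ is bad. Since $v\notin A$, this is at most
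\[e\,q^{-2}\binom{n-1}{q-1}\Big/\binom{|V|-1}{q-1}\leq\frac{2e}{q^2}\leq\frac1{8q}.\]
Here we used the fact that $(1-2k/q^2)^{-q}\to 1$ as $q\to\infty$. A matching $U$ with $u$ edges gives rise to at most $(|V|q^{k-1})^u$ maps of the second kind, and $\sigma$ extends each of them with probability at most $(e/|V|)^{ku}$. As $|V|\geq n/2$ and $k\leq q$, their total contribution is at most
\[\bigl(e^{k+1}(2q)^{k-1}n^{1-k}\bigr)^u\leq(\kappa/2)^u.\]
So the maps of the second kind contribute at most $\omega(v)\leq 1/(8q)$ to the load of $v$. By symmetry all positions have the same load, and this equals the average load of a vertex. The claim follows.

In particular $x_E\leq 1/4$ for every $E$, so $1-x_E\geq e^{-2x_E}$. The sum of $x_{E'}$ over all $E'$ that overlap $E$ is at most $|E|/(2q)$, and therefore the product in Lemma \ref{lll} is at least $e^{-|E|/q}$. That is exactly what the lemma requires.
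\end{proof}

\section{The exceptional vertices can be covered}

The set $A$ in Lemma \ref{dense} will become known only after the model has been built, whereas the edges that cover it have to be set aside beforehand. We therefore need a small subgraph of $G$ that can cover \textit{any} small set of vertices. Put $\alpha=\gamma/(40k^2)$.

\begin{definition}
A $k$-graph $R$ on $[n]$ is \emph{expanding} if, whenever $B$ and $T$ are sets of vertices with $1\leq|B|\leq\alpha n$ and $|T|\leq 4k|B|$, there are a vertex $v\in B$ and an edge $e\in R$ containing $v$ such that $e\setminus\{v\}$ is disjoint from $T$.
\end{definition}

\begin{lemma}\label{expander}
With high probability, every $G\subset H$ that satisfies (\ref{dirac}) has an expanding subgraph with at most $2n(\log n)^2$ edges.
\end{lemma}

\begin{proof}
Fix $B$ and $T$ as in the definition and let $b=|B|$. Consider the pairs $(v,e)$ such that $v\in B$, $v\in e\in H$ and $e\setminus\{v\}$ meets $T$. Their expected number is at most $4kb^2p\binom{n-2}{k-2}\leq\gamma bD/10$, and each edge accounts for at most $k$ of them. By Chernoff's inequality, there are at most $\gamma bD/2$ such pairs except with probability $\exp(-\gamma bD/12k)$. For each $b$ there are at most $n^{6kb}$ choices of $B$ and $T$, and $D\geq n^{2/3}$. So with high probability this bound holds for all $B$ and $T$, and also $|H|\leq 2N$.

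Assume this, and let $G\subset H$ satisfy (\ref{dirac}). Double counting shows that every vertex lies in at least $\gamma D$ edges of $G$. Hence for each $B$ and $T$ at least $\gamma bD/(2k)$ edges of $G$ have the property in the definition. Form $R$ by keeping each edge of $G$ independently with probability $(\log n)^2/D$. The probability that none of these edges is kept is at most $\exp(-\gamma b(\log n)^2/2k)$, so $R$ is expanding with probability $1-o(1)$. The expected size of $R$ is at most $2n(\log n)^2/k$, and Markov's inequality completes the proof.
\end{proof}

To turn expansion into matchings we use the following theorem of Haxell \cite{Hax}.

\begin{theorem}\label{haxell}
Let $I$ be a finite set, and for each $i\in I$ let $\cH_i$ be a family of $(k-1)$-sets. Suppose that for every non-empty $J\subset I$ and every set $T$ of size at most $(2k-3)(|J|-1)$, some member of $\bigcup_{i\in J}\cH_i$ is disjoint from $T$. Then one can choose a member of each $\cH_i$ in such a way that the chosen sets are pairwise disjoint.
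\end{theorem}

A little care is needed in applying it, since all the edges at one vertex of $A$ may pass through other vertices of $A$.

\begin{lemma}\label{cover}
Let $R$ be expanding, suppose that $q^{-2}\leq\alpha/2$, and let $A$ be a set of at most $n/q^2$ vertices. Then $R$ has a matching that covers $A$, covers at most $2kn/q^2$ vertices in all, and leaves a multiple of $q$ vertices uncovered.
\end{lemma}

\begin{proof}
Call $e\setminus\{v\}$ a \textit{tail} of $v$ if $v\in e\in R$. Let $I$ consist of two copies of each $v\in A$, and give each copy the family of tails of $v$. If $J\subset I$ consists of copies of the vertices of $B$, then $(2k-3)(|J|-1)\leq 4k|B|$. So Theorem \ref{haxell} gives us two tails for each $v\in A$, with all $2|A|$ of them disjoint.

For $u,v\in A$, draw an arrow from $v$ to $u$ if $u$ lies in one of the tails chosen for $v$. Each vertex receives at most one arrow, so the directed cycles are vertex-disjoint. Now discard one of the two tails of each vertex, along with the arrows it gives rise to. If the vertex lies on a cycle, discard the tail that contains its successor on that cycle. No cycles remain, so we can order $A$ in such a way that all arrows point forwards.

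Go through $A$ in this order, and whenever the current vertex $v$ is not yet covered, select the edge formed by $v$ and its remaining tail. Suppose that the edge of $u$ is selected before that of $v$. Their tails are disjoint, $v$ is not in the edge of $u$ because it was uncovered, and $u$ is not in the tail of $v$ because no arrow points backwards. We have thus found a matching with at most $|A|$ edges that covers $A$.

Any matching in $R$ whose vertex set $T$ has size at most $2kn/q^2$ can be extended by a further edge, as we see by taking $B$ to be a set of $\lfloor\alpha n\rfloor$ vertices outside $T$. Since $k$ divides both $n$ and $q$, fewer than $q$ such extensions make the number of uncovered vertices a multiple of $q$. The matching then covers at most $k(|A|+q)\leq 2kn/q^2$ vertices.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{main}.}\hspace{1mm}
Choose $q$ large enough for Lemmas \ref{blocks}, \ref{dense} and \ref{cover} and also for $2k/q^2\leq 1/2$, and define $K$, $\eta$, $m$ and $\kappa$ by (\ref{constants}). For each $R\subset X$, let $\cF_R$ be the family of matchings $M\subset X$ with at least $n/(2k)$ edges such that the vertices not covered by $M$ form the vertex set of a matching in $R$. The members of $\cF_R$ have sizes between $\sqrt m$ and $m$, and $|X|\geq m^2$ because $k\geq 3$. So Theorem \ref{transfer}, applied to $\cF_R$, gives sets $C(R,S)$. These do not depend on $H$. Let
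\[f=2n(\log n)^2+K_0m^{5/3}(\log m)^{4/3}.\]
Our lower bound on $p$ implies that $f=o(N)$. Hence with high probability $H$ satisfies the conclusions of Lemmas \ref{inherit} and \ref{expander}, and we assume that it does.

Suppose that $G\subset H$ satisfies (\ref{dirac}) and has no perfect matching. Let $R\subset G$ be the expanding subgraph given by Lemma \ref{expander}. Then $G$ contains no member of $\cF_R$. By Theorem \ref{transfer}, there is a set $S\subset G$ with $|R|+|S|\leq f$ such that, writing $C=C(R,S)$, we have $G\subset S\cup C$ and $\cF_R[C]$ has a cover $\cU$ with $w_\kappa(\cU)\leq\eta m$. By Lemma \ref{inherit}, $C$ has at most $\eta\binom nd$ poor $d$-sets.

Let $A$ be the set given by Lemma \ref{dense} for $C$ and $\cU$. Cover it by a matching in $R$ as in Lemma \ref{cover}, and let $V$ be the set of vertices that remain. By Lemma \ref{dense}, there is a matching $M\subset C$ with vertex set $V$ that contains no member of $\cU$. But $|V|\geq n/2$, so $M$ belongs to $\cF_R[C]$. This contradicts the fact that $\cU$ is a cover.\hfill$\Box$

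\section{Concluding remarks}

The part of Conjecture \ref{conj} that we have not proved is the case $d=1$ with $p$ between the orders $n^{1-k}\log n$ and $n^{5/3-k}(\log n)^2$. The exponent $5/3$ comes entirely from Theorem \ref{transfer}, where it balances the cost $m^2(\log m)^2/j$ of shrinking the forbidden sets to size $j$ against the cost $j^2m$ of handling sets of that size. The rest of the argument needs only that $D$ should be large compared with $(\log n)^2$. So if Theorem \ref{transfer} were true with $|S|\leq m^{1+o(1)}$, then the conjecture would follow for $p\geq n^{1-k+\epsilon}$, for every fixed $\epsilon>0$. We do not know whether such a bound holds.

Neither Theorem \ref{transfer} nor Lemma \ref{inherit} refers to matchings. It would be interesting to apply them to other spanning structures, such as loose Hamilton cycles, by finding suitable replacements for Lemmas \ref{dense} and \ref{cover}.

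\end{document}
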